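\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thm-restate}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Top}{\operatorname{top}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\join}{\mathsf{join}}

\title{Distributed Hypergraph Maximal Independent Set\\ Is Quadratic in the Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
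We study the Maximal Independent Set (MIS) problem on hypergraphs in the LOCAL model. The input is an $n$-vertex hypergraph of maximum degree $\Delta$ and rank $r$, and the task is to select an inclusion-maximal set of vertices that contains no edge. On graphs this can be done in $O(\Delta+\log^* n)$ rounds. Balliu, Brandt, Kuhn, and Olivetti (SODA 2023) asked whether the same bound holds for hypergraphs, independently of $r$. Their algorithms pay either a factor of $\log r$ or a factor exponential in $\Delta$.

We answer the question in the negative and determine the correct dependence on $\Delta$. We give a deterministic algorithm that takes $O(\Delta^2+\log^* n)$ rounds for every rank. We then prove a lower bound of $\Omega(\Delta\cdot\min\{\Delta,\sqrt{\log^* n}\})$ rounds for $n$ sufficiently large in terms of $\Delta$, even for randomized algorithms. It implies that every algorithm running in $f(\Delta)+O(\log^* n)$ rounds has $f(\Delta)=\Omega(\Delta^2)$.
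\end{abstract}

\section{Introduction}

\emph{Hypergraph Maximal Independent Set} is a basic symmetry-breaking problem. Given a hypergraph $H=(V,E)$, one must find a set $M\subseteq V$ that contains no edge and is inclusion-maximal with this property. We write $\Delta$ for the largest number of edges containing one vertex and $r$ for the \emph{rank}, the largest size of an edge. The case $r=2$ is the usual MIS problem on graphs. In general, the complements of maximal independent sets are the minimal hitting sets. The problem is therefore equivalent to finding a minimal set cover when sets have at most $\Delta$ elements and elements lie in at most $r$ sets.

On graphs, an MIS can be computed in $O(\Delta+\log^* n)$ distributed rounds~\cite{BEK14}. Both terms are needed: $\Omega(\log^* n)$ rounds are necessary already on cycles~\cite{Lin92}, and no algorithm runs in $o(\Delta)+O(\log^* n)$ rounds~\cite{BBH21,BBKO22}. This paper concerns the corresponding question for hypergraphs, in the following standard model.

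\begin{definition}[Distributed Hypergraph MIS]
In the LOCAL model, each vertex of an $n$-vertex hypergraph has a unique $O(\log n)$-bit identifier. It initially knows $n$, $\Delta$, its edges, and the identifiers of their members. In each synchronous round it may send an arbitrary message to every vertex with which it shares an edge. At the end, each vertex announces whether it joins $M$, and $M$ must be an MIS.

The cost of an algorithm is its worst-case number of rounds. A randomized algorithm must succeed with probability at least $1-1/n$.
\end{definition}

Coloring the vertices so that no two vertices of an edge agree, and then scanning the color classes, takes $O(\Delta r+\log^* n)$ rounds. Balliu, Brandt, Kuhn, and Olivetti~\cite{BBKO23} proved that this kind of bound is optimal for hypergraph maximal matching, but not for hypergraph MIS. For the latter they gave two deterministic algorithms, with round complexities
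\[
O(\Delta^2\log r+\Delta\log r\log^* r+\log^* n)
\qquad\text{and}\qquad
2^{O(\Delta\log\Delta)}\log^* r+O(\log^* n).
\]
They then asked whether hypergraph MIS can be solved in $O(\Delta+\log^* n)$ rounds, independently of $r$. To our knowledge, no bound of the form $f(\Delta)+O(\log^* n)$ with an absolute constant in the second term was known for any $f$. The only known restriction was $f(\Delta)=\Omega(\Delta)$, inherited from graphs.

\paragraph{First contribution.} In Section~\ref{sec:upper} we remove the dependence on the rank, with only a quadratic dependence on the degree.

\begin{theorem}\label{thm:upper}
There is a deterministic LOCAL algorithm that computes an MIS of any hypergraph of maximum degree $\Delta$, of any rank, in $O(\Delta^2+\log^* n)$ rounds.
\end{theorem}

\paragraph{Second contribution.} Our main result is a lower bound in which $\Delta$ and $\log^* n$ interact multiplicatively. It is proved in Section~\ref{sec:lower}.

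\begin{restatable}{theorem}{lowerthm}\label{thm:lower}
There are constants $a,c>0$ such that the following holds whenever $\Delta\ge c$ and $\log^* n\ge 2\log^*\Delta+c$. Every deterministic or randomized LOCAL algorithm for MIS on $n$-vertex hypergraphs of maximum degree $\Delta$ needs at least
\[
a\cdot\Delta\cdot\min\bigl\{\Delta,\sqrt{\log^* n}\bigr\}
\]
rounds.
\end{restatable}

For $\log^* n=\Delta$ this is $\Omega(\Delta^{3/2})$, so the answer to the question of~\cite{BBKO23} is no. Taking $\log^* n$ to be a small multiple of $\Delta^2$ shows that Theorem~\ref{thm:upper} is optimal among bounds of its form.

\begin{corollary}\label{cor:tight}
If hypergraph MIS can be solved in $f(\Delta)+O(\log^* n)$ rounds for all ranks, then $f(\Delta)=\Omega(\Delta^2)$.
\end{corollary}

\subsection{Related Work}

\paragraph{Hypergraph MIS.}
The problem was first studied in parallel computation~\cite{KUW88,BL90}. Kutten, Nanongkai, Pandurangan, and Robinson~\cite{KNPR14} brought it to the distributed setting and gave a randomized $O(\log^2 n)$-round LOCAL algorithm based on network decomposition. Algorithms with small messages appear in~\cite{KNPR14,Har18,KZ18}. These bounds are at least logarithmic in $n$, and are incomparable with ours. Adamson, Rosenbaum, and Spirakis~\cite{ARS24} extended the first algorithm of~\cite{BBKO23} to sets that may contain only a prescribed number of vertices of each edge. Their bound retains the factor $\log r$.

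\paragraph{Unique-maximum colorings.}
A coloring of the vertices with linearly ordered colors is \emph{unique-maximum} if the largest color in each edge occurs there exactly once. As observed in~\cite{BBKO23}, such a coloring with $q$ colors gives an MIS in $O(q)$ more rounds. That paper proposed computing one with $O(\Delta)$ colors in $O(\Delta+\log^* n)$ rounds as a route to a positive answer. We use the same reduction with $(\Delta+1)^2$ colors, and Corollary~\ref{cor:tight} rules out the proposed coloring algorithm.

\paragraph{Lower bound techniques.}
Our proof is a form of round elimination~\cite{Lin92,BFH16,Bra19}, and it borrows several known tools. Games in which players reveal a neighborhood layer by layer were introduced by Marks~\cite{Mar16} and brought to the LOCAL model in~\cite{BCG22}. Inputs that are substructures of a fixed, known network are the subject of the Supported LOCAL model~\cite{SS13}, for which round elimination was developed in~\cite{BBBO24}. One step of our argument (Step~3 in Lemma~\ref{lem:advance}) is a deterministic version of the speedup for weak coloring on oriented trees due to Balliu, Hirvonen, Olivetti, and Suomela~\cite{BHOS19}. The fixed network is built by the deletion method of Erd\H{o}s~\cite{Erd59}, and randomness is removed by a union bound as in~\cite{CKP19}.

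\subsection{Overview of our Techniques}

A natural way to get a unique-maximum coloring is to let each edge promote one of its highest vertices whenever it sees a tie. A promotion may create ties in other edges, and the same edge may promote the same vertex many times, so this process need not stop.

\paragraph{Our algorithm.}
We allow an edge to promote each of its vertices only once. Levels then stay in $\{0,\dots,\Delta\}$, and we show that the process stops after $\Delta$ iterations. Ties remain, but only among vertices that the edge itself has promoted, and there are at most $\Delta$ of these. This reduces the rank to $\Delta$ with no symmetry breaking. A single graph coloring then resolves all remaining ties.

\paragraph{Challenges for the lower bound.}
The known $\Omega(\Delta)$ lower bounds spend one edge of a vertex for each round that they eliminate. The known $\Omega(\log^* n)$ lower bounds spend no edges, but exponentiate the number of labels in each round. To multiply the two, we must use the second kind of argument many times in a row without the towers of exponentials piling up.

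\paragraph{Our lower bound approach.}
We group the edges at a vertex into $\Delta/2$ pairs, called dimensions, and regard the information arriving through each edge as the moves of a player. A set of players \emph{holds} the vertex until time $\theta$ if, roughly, it can keep the fate of the vertex open until then. An adversary recruits players in order to push $\theta$ past the running time of the algorithm, which gives a contradiction.

Most edges are very large and are kept in reserve. At a time of its choice, the adversary can make all but two vertices of such an edge irrelevant. Doing so in $w\approx\sqrt{\log^* n}$ dimensions creates a new symmetry-breaking task, which takes about $w^2$ rounds. While the task is unsolved, these dimensions can be used to increase $\theta$ by $w$. In each round there are two possibilities. If no reserve edge can hold the vertex for longer than that, the round passes at no cost to the adversary. Otherwise the adversary recruits that edge and gains $w$ in exchange for one dimension. On average each dimension is worth $\Omega(w)$ rounds.

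The towers do not pile up because of the size of the reserve edges. When a round is eliminated, the number of labels on such an edge need not grow exponentially, provided that we allow a few of its vertices to be exceptions (Step~2 in Lemma~\ref{lem:advance}).

\section{Hypergraph MIS in $O(\Delta^2+\log^* n)$ Rounds}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. We use one known result: a graph of maximum degree at most $D$ can be properly colored with $D+1$ colors, deterministically, in $O(D+\log^* n)$ rounds~\cite{BEK14}.

\paragraph{Notation.}
Edges will \emph{mark} some of their vertices. The \emph{level} $\ell(v)$ is the number of edges that have marked $v$, and $\Top(e)$ is the set of vertices of maximum level in $e$. Any action of an edge can be simulated by its vertices in $O(1)$ rounds.

\paragraph{Algorithm.}
Initially nothing is marked.
\begin{enumerate}
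\item Repeat $\Delta$ times, for all edges $e$ in parallel: if $\Top(e)$ contains a vertex not yet marked by $e$, then $e$ marks the one with the smallest identifier. After this step, $\ell$ and $\Top$ are fixed.
\item Let $G$ be the graph in which two vertices are adjacent if they lie in a common set $\Top(e)$. Compute a proper coloring of $G$ with $\Delta^2$ colors.
\item Scan the color classes of $G$. At its turn, $v$ picks a value $x(v)\in\{0,\dots,\Delta\}$. For each $e$ with $v\in\Top(e)$, it avoids the largest value picked so far in $\Top(e)$, if there is one.
\item Scan the pairs $(\ell(v),x(v))$ in increasing lexicographic order. At its turn, $v$ joins $M$ unless some edge $e\ni v$ already has $e\setminus\{v\}\subseteq M$.
\end{enumerate}

Step~3 is the usual greedy argument that $\Delta+1$ colors suffice (compare~\cite{PT09} for conflict-free colorings). What makes it affordable is the following lemma.

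\begin{lemma}\label{lem:top}
After Step~1, every edge $e$ has $|\Top(e)|\le\Delta$.
\end{lemma}

We first derive the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:top}, $G$ has maximum degree at most $\Delta(\Delta-1)<\Delta^2$, so Step~2 takes $O(\Delta^2+\log^* n)$ rounds. Steps~3 and~4 scan $\Delta^2$ and $(\Delta+1)^2$ classes, at $O(1)$ rounds each.

In Step~3 a vertex avoids at most $\Delta$ values, so it has a choice. The vertices of $\Top(e)$ choose at different times, and each avoids the current maximum. Hence the maximum of $x$ on $\Top(e)$ is attained once, and every edge has a unique last vertex in Step~4. This vertex does not join if all the others have joined, so $M$ contains no edge. A vertex stays out only if adding it would complete an edge, so $M$ is maximal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:top}]
For the analysis, run one extra iteration of Step~1. We claim that a vertex that receives a mark in iteration $i$ has level at least $i-1$ at the start of that iteration. This is clear for $i=1$. Let $e$ mark $v$ in iteration $i\ge2$.

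Suppose that $e$ also marked a vertex in iteration $i-1$. By induction that vertex now has level at least $i-1$, and so does $v\in\Top(e)$. Suppose instead that $e$ marked nothing in iteration $i-1$. Since $v$ was not marked by $e$, it was not in $\Top(e)$ at the start of that iteration. Levels never decrease, so $v$ entered $\Top(e)$ by receiving a mark from another edge in iteration $i-1$. By induction its level is now at least $i-1$. This proves the claim.

A vertex of level $\Delta$ has been marked by all its edges, so no mark is placed in iteration $\Delta+1$. Thus, after $\Delta$ iterations, every vertex of $\Top(e)$ is marked by $e$, and $e$ has placed at most $\Delta$ marks.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower} and Corollary~\ref{cor:tight}. Throughout, $k$ and $w$ are integers with $2\le w\le k/2$, and
\[
T=\lfloor kw/6\rfloor .
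\]

\subsection{Preliminaries}

The elements of $[k]=\{1,\dots,k\}$ are called \emph{dimensions}. Dimension $d$ has two \emph{ports} $d^+$ and $d^-$, and $P$ is the set of all $2k$ ports.

\begin{definition}[Supports]
A \emph{support} is a finite hypergraph $(V,E)$ with a partition $E=E_1\cup\dots\cup E_k$, such that every vertex $v$ lies in exactly two edges of each $E_d$, named $e(v,d^+)$ and $e(v,d^-)$, and the vertex--edge incidence graph has no cycle of length at most $4T+2$. Edges with fewer than two vertices are allowed and may be repeated. If $e=e(v,p)$, we call $p$ the \emph{port of $v$ at $e$}.
\end{definition}

Two vertices are at distance one if they share an edge. Let $N_t(v)$ be the set of vertices within distance $t$ of $v$. For an edge $e$, let $N_t(e)=\bigcup_{v\in e}N_t(v)$ and $N_{-1}(e)=\emptyset$. An \emph{input} is a set $X\subseteq V$. Its vertices are \emph{present} and the others are \emph{absent}.

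\begin{definition}[Local rules]
A \emph{local rule} assigns to every input $X$ and every $v\in X$ an output in $\{\join\}\cup P$ that depends only on $v$ and $X\cap N_T(v)$. If the output is $p\in P$, we say that $v$ \emph{points to} $e(v,p)$. For every input $X$ and edge $e$, the following must hold.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item If $|e\cap X|\ge2$, then not all vertices of $e\cap X$ join.
\item If a vertex points to $e$, then all other vertices of $e\cap X$ join.
\end{enumerate}
\end{definition}

A fast MIS algorithm gives a local rule, in which a vertex outside the MIS points to an edge that keeps it out. The bulk of this section proves the following statement.

\begin{proposition}\label{prop:main}
There is a support with $\log^*|V|\le 3w^2+\log^* k+O(1)$ that has no local rule.
\end{proposition}

Until the end of Section~\ref{sec:cert}, we fix an arbitrary support and a local rule on it.

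\paragraph{Views.}
A \emph{view of depth $t$} at a vertex $v$ (or at an edge $e$) consists of this location together with a specification of which vertices of $N_t(v)$ (or $N_t(e)$) are present. For $v\in e$ we have $N_{t-1}(e)\subseteq N_t(v)\subseteq N_t(e)$. A view on one of these sets \emph{extends} its restriction to the preceding one. If $\alpha$ is a depth-$t$ view at $v$, then $\alpha|_p$ is the depth-$(t-1)$ view at $e(v,p)$ that it extends.

\begin{fact}[Gluing]\label{fact:glue}\leavevmode
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item Let $t<T$. Depth-$t$ views at the edges containing $v$, one per edge and all extending the same depth-$t$ view at $v$, have a unique common extension of depth $t+1$ at $v$.
\item Let $t\le T$. Depth-$t$ views at the vertices of $e$, one per vertex and all extending the same depth-$(t-1)$ view at $e$, have a unique common extension of depth $t$ at $e$.
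\end{enumerate}
\end{fact}
\begin{proof}
The sets $N_t(e)$ with $e\ni v$ have union $N_{t+1}(v)$. If two of them met outside $N_t(v)$, the incidence graph would have a cycle through $v$ of length at most $4t+4$. The sets $N_t(v)$ with $v\in e$ have union $N_t(e)$. If two of them met outside $N_{t-1}(e)$, there would be a cycle through $e$ of length at most $4t+2$.
\end{proof}

\paragraph{The game at a vertex.}
A \emph{position} is a view at a vertex $v$ in which $v$ is present. At a position $\alpha$ of depth $t<T$, each port $p$ makes a \emph{move}: it chooses a depth-$t$ view at $e(v,p)$ that extends $\alpha$. By (G1) these moves determine a position of depth $t+1$. At depth $T$ the game ends, and the local rule determines the output of $v$.

A set $J\subseteq P$ \emph{can force} an event if it has a strategy that guarantees the event when, in each round, the ports of $J$ move first. The game is finite, so if $J$ cannot force an event, then $P\setminus J$ has a strategy that prevents it when moving second in each round. We identify a port $p$ with the set $\{p\}$.

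\begin{definition}
Let $\alpha$ be a position of depth $t$ and let $J\subseteq P$.
\begin{itemize}
\item $J$ is \emph{safe} at $\alpha$ if it can force the output to lie outside $J$.
\item $J$ is \emph{excluding} at $\alpha$ if it can force the output to differ from $\join$.
\item For $\theta\ge t$, $J$ \emph{holds $\alpha$ until $\theta$} if it can force the position reached at depth $\min\{\theta,T\}$ to be one at which $J$ is both safe and excluding.
\end{itemize}
\end{definition}

Being safe and being excluding may require different strategies. A set that holds a position until $\theta$ can postpone the choice between them until depth $\theta$.

\begin{fact}\label{fact:hold}
Let $\alpha$ be a position of depth $t$.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item If $J$ holds $\alpha$ until $\theta$, then it holds $\alpha$ until every $\theta'\in[t,\theta]$. In particular, $J$ is safe and excluding at $\alpha$.
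\item If $J$ holds $\alpha$ until $\theta$, and $J'$ is disjoint from $J$ and safe at $\alpha$, then $J\cup J'$ holds $\alpha$ until $\theta$.
\end{enumerate}
\end{fact}
\begin{proof}
For (H1), $J$ is safe and excluding at every position on the way to depth $\min\{\theta,T\}$, because it can finish its holding strategy and then switch to either of the other two. For (H2), let $J$ play its holding strategy and $J'$ its safe strategy. At depth $\min\{\theta,T\}$ both sets are safe, so their union is safe by playing both strategies. The union is excluding because $J$ is.
\end{proof}

\subsection{Two vertices on one edge}

\paragraph{Parallel play.}
Suppose that every vertex of an edge $e$ has a depth-$t$ view, and that all these views extend the same view at $e$. We can then run the games of the present vertices of $e$ together. In each round, glue the current views by (G2), and use the result in every game as the move of the port at $e$. The other ports move afterwards, separately in each game and by any strategies we like. At an absent vertex we take any extension of the glued view. The new views again extend a common view at $e$. At depth $T$, (G2) gives a single input that realizes all the final positions. Hence the outputs satisfy (C1) and (C2).

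\begin{lemma}\label{lem:pointer}
Let $\alpha,\beta$ be depth-$t$ positions at distinct vertices $u,v\in e$ that extend the same view at $e$. Let $p,q$ be the ports of $u,v$ at $e$. If $p$ is not safe at $\alpha$, then $q$ is safe at $\beta$, and no set $J\not\ni q$ is excluding at $\beta$.
\end{lemma}
\begin{proof}
The ports other than $p$ can make $u$ point to $e$. If the conclusion fails, then the ports other than $q$ can stop $v$ from joining. Parallel play, with arbitrary extensions at the remaining vertices, violates (C2).
\end{proof}

The next definition describes vertices that an edge cannot keep open beyond a given time.

\begin{definition}[Low views and links]
Let $\theta\ge t-1$. A depth-$t$ view $\alpha$ at $v$ is \emph{$\theta$-low at the port $p$} if one of the following holds:
\begin{itemize}
\item $v$ is absent;
\item $\theta\ge t$ and $p$ does not hold $\alpha$ until $\theta+1$;
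\item $\theta=t-1$ and $p$ is not excluding at $\alpha$.
\end{itemize}
Let $\xi$ be a depth-$(t-1)$ view at $e$. A \emph{$\theta$-low extension} of $\xi$ at $z\in e$ is a depth-$t$ extension that is $\theta$-low at the port of $z$ at $e$. If one exists, then $z$ is \emph{$\theta$-low in $\xi$}. The view $\xi$ is \emph{$\theta$-low} if every vertex of $e$ is $\theta$-low in it.

A \emph{$\theta$-link in dimension $d$} is a pair $(\alpha,\beta)$ of depth-$t$ positions, at vertices $u$ and $v$, such that $\alpha|_{d^+}=\beta|_{d^-}$ and all vertices of this edge other than $u,v$ are $\theta$-low in this common view.
\end{definition}

In a link we have $u\ne v$, because $e(u,d^+)\ne e(u,d^-)$. By (H1), whatever is $\theta$-low is also $\theta'$-low for all $\theta'\ge\theta$. In particular a $\theta$-link is a $\theta'$-link.

The following lemma says that a link extends the holding time at one of its ends. It plays the role of the step, in the graph lower bound of~\cite{BBKO22}, in which eliminating a round adds a color.

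\begin{lemma}[Gaining one round]\label{lem:gain}
Let $(\alpha,\beta)$ be a $\theta$-link of depth $t$ in dimension $d$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\theta=t-1$, then $d^+$ is excluding at $\alpha$ or $d^-$ is excluding at $\beta$.
\item Let $t\le\theta<T$, and let $J\subseteq P\setminus\{d^+,d^-\}$ hold both $\alpha$ and $\beta$ until $\theta$. Then $J\cup\{d^+\}$ holds $\alpha$ until $\theta+1$, or $J\cup\{d^-\}$ holds $\beta$ until $\theta+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u,v$ be the two vertices and $e$ the edge of the link. We use parallel play, starting from $\alpha$, $\beta$, and $\theta$-low extensions at the other vertices of $e$. If (a) fails, then every present vertex can be made to join, which violates (C1).

Suppose that (b) fails. At a present vertex $z\notin\{u,v\}$ with port $p$ at $e$, the other ports play to prevent $p$ from being both safe and excluding at depth $\theta+1$. At $z\in\{u,v\}$ with port $p$ at $e$, the set $J$ plays its holding strategy up to depth $\theta$ and its safe strategy afterwards. Meanwhile the ports outside $J\cup\{p\}$ play to prevent $J\cup\{p\}$ from being both safe and excluding at depth $\theta+1$.

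Stop at depth $\theta+1$. At each present $z$, the ports other than its port $p$ at $e$ can now make $z$ join, or they can make $z$ point to $e$. For $z\notin\{u,v\}$ this is immediate. For $z\in\{u,v\}$, the ports outside $J\cup\{p\}$ can make $z$ join, or they can make its output lie in $J\cup\{p\}$. In the latter case the safe strategy of $J$ leaves $p$ as the only possible output.

If every present vertex can be made to join, we violate (C1). Otherwise some $z$ can be made to point to $e$. Choose $y\in\{u,v\}\setminus\{z\}$, and take back the last round in the game of $y$ only. The set $J$ is excluding at the depth-$\theta$ position of $y$. Replay the round with $J$ following its excluding strategy and with the same move at $e$ as before. All views of depth $\theta+1$ still extend the same view at $e$, so parallel play can continue. It ends with $z$ pointing to $e$ and $y$ not joining, which violates (C2).
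\end{proof}

We also need low views and links to survive a round.

\begin{lemma}[Persistence]\label{lem:persist}
Let $t<T$, $\theta\ge t-1$, and $\theta'=\max\{\theta,t\}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\theta\ne t$, and let $\alpha$ be a depth-$t$ view at $z$ that is $\theta$-low at $p$. Then $z$ is $\theta'$-low in every depth-$t$ view $\eta$ at $e(z,p)$ that extends $\alpha$.
\item Let $(\alpha,\beta)$ be a $\theta$-link of depth $t$ in dimension $d$, at vertices $u,v$. If $\theta=t$, assume that some set $J\not\ni d^-$ is excluding at $\beta$. Then the edge of the link has a depth-$t$ view $\eta$, extending $\alpha$ and $\beta$, in which all its vertices other than $u,v$ are $\theta'$-low.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) There is nothing to prove if $z$ is absent. Otherwise regard $\eta$ as a move of $p$. If $\theta\ge t+1$, the other ports have a reply after which $p$ still does not hold the position until $\theta+1$. If $\theta=t-1$, they have a reply after which $p$ is still not excluding. At depth $t+1$, this is what being $t$-low means.

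(b) Obtain $\eta$ by gluing $\alpha$, $\beta$, and $\theta$-low extensions at the other vertices. If $\theta\ne t$, apply (a). Let $\theta=t$, and let $z\notin\{u,v\}$ be a present vertex with port $p$ at this edge. Since $p$ does not hold the position of $z$ until $t+1$, there is an extension $\gamma$ of $\eta$ at $z$ at which $p$ is not both safe and excluding. The excluding strategy of $J$ gives an extension of $\eta$ at $v$ at which $J$ is still excluding. By Lemma~\ref{lem:pointer}, $p$ is safe at $\gamma$. Hence $p$ is not excluding at $\gamma$, and $z$ is $t$-low in $\eta$.
\end{proof}

\subsection{Eliminating rounds}\label{sec:cert}

We now record the progress of the adversary from the overview. It consists of the current depth $t$, the holding time $\theta$, the set $I$ of recruited ports, and the set $W$ of dimensions in which only two vertices per edge matter.

\begin{definition}[States]
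A \emph{state} is a tuple $\sigma=(t,\theta,I,W)$ with integers $0\le t\le T$ and $\theta\ge t-1$, a set $I\subseteq P$, and a set $W\subseteq[k]$ of size $0$ or $w$. The set $P(W)$ of ports of dimensions in $W$ must be disjoint from $I$. A port is \emph{free} if it lies outside $I\cup P(W)$. A dimension is \emph{free} if both its ports are.

The family $\cF(\sigma)$ consists of the depth-$t$ positions $\alpha$ such that
\begin{itemize}
\item $I$ is safe at $\alpha$ and, if $\theta\ge t$, holds $\alpha$ until $\theta$; and
\item $\alpha|_p$ is $(\theta+|W|)$-low for every free port $p$.
\end{itemize}
\end{definition}

We will show, working backwards from the end of the game, that the local rule must break symmetry on each of these families in the following sense.

\begin{definition}[Certificates]
A \emph{$(Q,B)$-certificate} for $\sigma=(t,\theta,I,W)$ consists of
\begin{itemize}
\item for every depth-$(t-1)$ view $\xi$ at an edge, a \emph{label} $\lambda(\xi)\in[Q]$ and a set $S(\xi)$ of at most $Q$ vertices of that edge, called \emph{exceptions};
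\item at most $B$ sets $\cA_1,\cA_2,\dots$ of depth-$t$ positions, called \emph{classes}. Each class is assigned a dimension $d\in W$, and no two of its positions form a $\theta$-link in dimension $d$.
\end{itemize}
Every position $\alpha\in\cF(\sigma)$, say at the vertex $v$, must satisfy at least one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $v\in S(\alpha|_p)$ for some free port $p$;
\item $\lambda(\alpha|_{d^+})\ne\lambda(\alpha|_{d^-})$ for some free dimension $d$;
\item $\alpha$ lies in some class.
\end{enumerate}
\end{definition}

A certificate remains valid if $Q$ or $B$ is increased. We give four ways to construct certificates.

\begin{lemma}[End of the game]\label{lem:end}
If $\theta\ge T$, then $\sigma=(t,\theta,I,\emptyset)$ has a $(1,0)$-certificate.
\end{lemma}
\begin{proof}
For a view $\xi$ at $e$, let $S(\xi)$ be the set of $z\in e$ for which $\xi$ extends to a position at $z$ where the port of $z$ at $e$ is not safe. Lemma~\ref{lem:pointer} gives $|S(\xi)|\le1$.

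Let $\alpha\in\cF(\sigma)$. Since $I$ holds $\alpha$ until $T$, it can force an output that is neither $\join$ nor in $I$. If (i) failed, then every port outside $I$ would be safe at $\alpha$. Playing all these strategies together would leave no possible output.
\end{proof}

\begin{lemma}[Opening a phase]\label{lem:open}
Let $|W|=w$. If $(t,\theta,I,W)$ has a $(Q,B)$-certificate, then $(t,\theta,I,\emptyset)$ has a $(\max\{Q,2^B\},0)$-certificate.
\end{lemma}
\begin{proof}
Keep the exceptions, and keep the labels in the dimensions outside $W$. For $d\in W$, give a view $\xi$ at an edge of $E_d$ the new label
\[
\lambda(\xi)=\{j:\ \cA_j\text{ has dimension $d$ and contains a position $\beta$ with }\beta|_{d^+}=\xi\}.
\]
There are at most $2^B$ such labels.

Let $\alpha\in\cF(t,\theta,I,\emptyset)$. Lowness is monotone, so $\alpha\in\cF(t,\theta,I,W)$. If $\alpha$ satisfied (i) or (ii), it still does. Otherwise $\alpha$ lies in a class $\cA_j$ of some dimension $d\in W$, and $j\in\lambda(\alpha|_{d^+})$. Suppose that also $j\in\lambda(\alpha|_{d^-})$. Then $\beta|_{d^+}=\alpha|_{d^-}$ for some $\beta\in\cA_j$. This edge view is $\theta$-low, because $d^-$ is free in $(t,\theta,I,\emptyset)$. So $(\beta,\alpha)$ is a $\theta$-link inside $\cA_j$, a contradiction. Thus (ii) holds for $d$.
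\end{proof}

\begin{lemma}[Closing a phase]\label{lem:close}
Let $\sigma=(t,\theta,I,W)$ with $|W|=w$, and let $\sigma'=(t,\theta+w,I\cup P(W),\emptyset)$. If $\sigma'$ has a $(Q,0)$-certificate, then $\sigma$ has a $(Q,4w)$-certificate.
\end{lemma}
\begin{proof}
Keep the labels and exceptions. The two states have the same free ports and impose the same condition on them. It therefore suffices to put into classes all $\alpha\in\cF(\sigma)$ that $I\cup P(W)$ does not hold until $\theta+w$. We form classes in three stages. Each stage considers only the positions of $\cF(\sigma)$ left over from the earlier ones.

\emph{Stage 1.} This stage is used only if $\theta=t-1$. For each $d\in W$, form a class of dimension $d$ from the positions at which neither $d^+$ nor $d^-$ is excluding. It is a valid class by Lemma~\ref{lem:gain}(a).

At every remaining position and for every $d\in W$, some set avoiding $d^+$ and $d^-$ is excluding. If $\theta\ge t$ we can take $I$. If $\theta=t-1$ we can take a port of another dimension of $W$, since $w\ge2$.

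\emph{Stage 2.} For each $d\in W$ and $p\in\{d^+,d^-\}$, form a class of dimension $d$ from the positions at which $p$ is not safe. In a link of dimension $d$ inside this class, one end would have an unsafe port at the common edge. The other end would have an excluding set that avoids its port at this edge. Lemma~\ref{lem:pointer} forbids this, so the class is valid. At every remaining position, each port of $P(W)$ is safe.

\emph{Stage 3.} Write $W=\{d_1,\dots,d_w\}$ and $J_i=I\cup P(\{d_1,\dots,d_i\})$, with $J_0=I$. For each $i\in[w]$, form a class of dimension $d_i$ from the positions $\alpha$ for which $i$ is the least index in $[w]$ such that $J_i$ does not hold $\alpha$ until $\theta+i$. Put $s=\theta+i-1$, and consider any $\alpha$ in this class.

First, $s\ge t$. Otherwise $i=1$ and $\theta=t-1$. Then one port of $d_1$ is safe and excluding at $\alpha$, and (H2) shows that $J_1$ holds $\alpha$ until $t=\theta+1$, a contradiction. Second, $J_{i-1}$ holds $\alpha$ until $s$. This follows from the minimality of $i$ if $i>1$, and from the definition of $\cF(\sigma)$ if $i=1$. Third, $s<T$. Indeed, $J_i$ holds $\alpha$ until $s$ by (H2), and for $s\ge T$ this is the same as holding it until $s+1$. Finally, neither $J_{i-1}\cup\{d_i^+\}$ nor $J_{i-1}\cup\{d_i^-\}$ holds $\alpha$ until $s+1$, since otherwise $J_i$ would by (H2).

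By Lemma~\ref{lem:gain}(b), the class contains no $s$-link in dimension $d_i$, and hence no $\theta$-link. In total we have formed at most $w+2w+w$ classes, and $J_w$ holds every remaining position until $\theta+w$.
\end{proof}

The next lemma is the only one that changes the depth. Note that $Q$ grows only polynomially.

\begin{lemma}[Advancing within a phase]\label{lem:advance}
Let $\sigma=(t,\theta,I,W)$ with $|W|=w$ and $\theta+w<T$, and let $\theta'=\max\{\theta,t\}$. Define
\[
\sigma_0=(t+1,\theta',I,W),
\qquad
\sigma_p=(t,\theta+w,I\cup\{p\},W)\quad\text{for each free port $p$}.
\]
If all these states have $(Q,B)$-certificates and $Q\ge2$, then $\sigma$ has a $(Q^{2k+1},\,2kB+w2^{2^B})$-certificate.
\end{lemma}
\begin{proof}
Put $h=\theta+w$, so that $t+1\le h<T$.

\medskip\noindent\emph{Step 1: positions that a free port holds for long.}
Suppose that $\alpha\in\cF(\sigma)$ is not $h$-low at some free port $p$. Then $p$ holds $\alpha$ until $h+1$, so $I\cup\{p\}$ holds $\alpha$ until $h$ by Fact~\ref{fact:hold}. Since lowness is monotone, $\alpha\in\cF(\sigma_p)$. Every port or dimension that is free in $\sigma_p$ is free in $\sigma$, and a set without $h$-links has no $\theta$-links. So the certificate for $\sigma_p$ takes care of $\alpha$.

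Let $\cG$ be the set of the other positions of $\cF(\sigma)$, that is, those that are $h$-low at every free port. We handle them using the certificate $(\lambda,S,(\cA_j)_j)$ for $\sigma_0$. Here $\lambda$ and $S$ are defined on edge views of depth $t$, and the classes consist of positions of depth $t+1$.

\medskip\noindent\emph{Step 2: labels and exceptions.}
Let $\xi$ be an $h$-low view of depth $t-1$ at an edge $e$. Say that $z\in e$ \emph{blocks} a label $b\in[Q]$ if $\xi$ has an $h$-low extension $\gamma$ at $z$ with the following property: every $h$-low depth-$t$ view $\eta$ at $e$ that extends $\gamma$ and has $\lambda(\eta)=b$ satisfies $z\in S(\eta)$.

We claim that some label is blocked by fewer than $Q(Q+1)$ vertices. If not, we can greedily choose pairwise disjoint sets $Z_1,\dots,Z_Q\subseteq e$ such that $Z_b$ consists of $Q+1$ vertices that block $b$. At each $z\in Z_b$ take an extension that witnesses this, and at all other vertices of $e$ take any $h$-low extension. Glue these into a view $\eta$. It is $h$-low by Lemma~\ref{lem:persist}(a). For $b=\lambda(\eta)$ we get $Z_b\subseteq S(\eta)$, which contradicts $|S(\eta)|\le Q$.

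Let $\lambda'(\xi)$ be such a label, and let $S'(\xi)$ be the set of vertices that block it. If $\xi$ is not $h$-low, put $\lambda'(\xi)=1$ and $S'(\xi)=\emptyset$. Now let $\alpha\in\cG$ be a position at $v$ and let $p$ be a free port. By the definition of blocking:
\begin{equation}\label{eq:move}
\text{if $v\notin S'(\alpha|_p)$, then $p$ has an $h$-low move $\eta$ at $\alpha$ with $\lambda(\eta)=\lambda'(\alpha|_p)$ and $v\notin S(\eta)$.}
\end{equation}

\medskip\noindent\emph{Step 3: classes.}
For $d\in W$, a vertex $u$, and a depth-$t$ view $\eta$ at $e(u,d^+)$, let
\[
A(\eta,u)=\{j:\ \cA_j\text{ has dimension $d$ and contains a position at $u$ that extends }\eta\}.
\]
For a position $\alpha\in\cG$ at $v$, define two families of subsets of $[B]$.
\begin{itemize}
\item $\Out_d(\alpha)$ consists of the sets $A(\eta,v)$, where $\eta$ is a move of $d^+$ at $\alpha$.
\item $\In_d(\alpha)$ consists of the sets $A(\eta,u)$, where $\eta$ is a move of $d^-$ at $\alpha$, the vertex $u$ satisfies $e(u,d^+)=e(v,d^-)$, and all vertices of this edge other than $u,v$ are $\theta'$-low in $\eta$.
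\end{itemize}
For each $d\in W$ and each family $\cO$ of subsets of $[B]$, form the following class of dimension $d$:
\[
\{\alpha\in\cG:\ \Out_d(\alpha)=\cO\ \text{ and }\ \In_d(\alpha)\cap\cO=\emptyset\}.
\]
There are $w2^{2^B}$ such classes. Suppose that one of them contains a $\theta$-link $(\beta,\alpha)$ in dimension $d$, with $\beta$ at $u$ and $\alpha$ at $v$. If $\theta=t$, then $I$ is excluding at $\alpha$. So Lemma~\ref{lem:persist}(b) applies, and gives a view $\eta$ with $A(\eta,u)\in\Out_d(\beta)\cap\In_d(\alpha)$. This intersection is $\cO\cap\In_d(\alpha)=\emptyset$, a contradiction. Hence the new classes are valid.

\medskip\noindent\emph{Step 4: every position of $\cG$ is handled.}
Suppose that a position $\alpha\in\cG$ at $v$ violates (i) and (ii) with respect to $\lambda',S'$, and lies in no new class. We choose a move for every port.
\begin{itemize}
\item The set $I$ follows its holding strategy if $\theta\ge t+1$, and its safe strategy otherwise.
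\item Each free port makes the move given by~\eqref{eq:move}.
\item For $d\in W$ we have $\Out_d(\alpha)\cap\In_d(\alpha)\ne\emptyset$. The ports $d^+,d^-$ make moves $\eta_d^+,\eta_d^-$ with $A(\eta_d^+,v)=A(\eta_d^-,u_d)$, where $\eta_d^-$ and $u_d$ are as in the definition of $\In_d(\alpha)$.
\end{itemize}
Let $\alpha'$ be the resulting position. The first two choices ensure that $\alpha'\in\cF(\sigma_0)$, since $h\le\theta'+w$. By~\eqref{eq:move}, $\alpha'$ violates (i) and (ii) with respect to $\lambda,S$. So $\alpha'$ lies in a class $\cA_j$ of some dimension $d\in W$. Then $j\in A(\eta_d^+,v)=A(\eta_d^-,u_d)$, so $\cA_j$ also contains a position $\beta'$ at $u_d$ that extends $\eta_d^-$. But then $(\beta',\alpha')$ is a $\theta'$-link in dimension $d$ inside $\cA_j$, a contradiction.

\medskip
To finish, we merge the structure from Steps~2 and~3 with the certificates for the at most $2k$ states $\sigma_p$. We take the tuple of labels, the union of the exception sets, and all classes. There are at most $Q^{2k+1}$ labels, at most $Q(Q+1)+2kQ\le Q^{2k+1}$ exceptions per view, and at most $2kB+w2^{2^B}$ classes.
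\end{proof}

We can now eliminate all rounds. Given a labeling $\lambda$ of the edges of the support, call a vertex $v$ \emph{symmetric} if $\lambda(e(v,d^+))=\lambda(e(v,d^-))$ for every $d\in[k]$.

\begin{lemma}\label{lem:root}
There is an integer $Q\ge k^2$, depending only on $k$ and $w$ and satisfying $\log^* Q\le 3w^2+\log^* k+O(1)$, with the following property. If a support has a local rule, then it has a labeling $\lambda:E\to[Q]$ with at most $Q|E|$ symmetric vertices.
\end{lemma}
\begin{proof}
We build a tree of states with root $(0,-1,\emptyset,\emptyset)$. Consider a node $(t,\theta,I,W)$.
\begin{itemize}
\item If $W=\emptyset$ and $\theta\ge T$, it is a leaf.
\item If $W=\emptyset$ and $\theta<T$, we open a phase. The only child is $(t,\theta,I,W')$, where $W'$ is any set of $w$ free dimensions.
\item If $W\ne\emptyset$, $\theta+w<T$, and the path to this node has advanced fewer than $w^2$ times in the current phase, we advance. The children are the states $\sigma_0$ and $\sigma_p$ of Lemma~\ref{lem:advance}.
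\item Otherwise we close the phase. The only child is $(t,\theta+w,I\cup P(W),\emptyset)$.
\end{itemize}

We must check that $w$ free dimensions exist whenever a phase is opened. Along a path, $t$ and $\theta$ never decrease. A step to $\sigma_0$ increases $t$, so there are at most $T$ such steps. A step to some $\sigma_p$ increases $\theta$ by $w$ and leaves $\theta\le T-1$, so there are at most $T/w$ of those. Thus a path advances at most $2T$ times. A phase that closes after fewer than $w^2$ advances ends at a leaf. So when a phase is opened, at most $2T/w^2$ phases have been completed. Each of them used $w$ dimensions, and each step to some $\sigma_p$ used at most one. The number of dimensions that are not free is therefore at most
\[
w\cdot\frac{2T}{w^2}+\frac Tw=\frac{3T}{w}\le\frac k2 ,
\]
which leaves at least $k/2\ge w$ free ones. The same counts show that a path has at most $T+1$ phases, and that the tree has height at most $4T+2$.

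Define
\[
B_0=2k,\qquad B_{i+1}=2^{2^{2^{B_i}}},\qquad Q_0=2^{B_{w^2}},\qquad Q_{j+1}=Q_j^{2k+1}.
\]
Then $B_0\ge4w$ and $B_{i+1}\ge 2kB_i+w2^{2^{B_i}}$. Consider a node whose subtree has height at most $j$. If $W=\emptyset$, it has a $(Q_j,0)$-certificate. If $W\ne\emptyset$ and its phase has advanced $i$ times, it has a $(Q_j,B_{w^2-i})$-certificate. Both statements follow by induction on $j$ from Lemmas~\ref{lem:end}--\ref{lem:advance}. In particular, the root has a $(Q,0)$-certificate for $Q=Q_{4T+2}$. Since $(2k+1)^{4T+2}\le B_{w^2}$, we have $\log_2Q\le B_{w^2}^2$, which gives the bound on $\log^* Q$.

At the root, all ports are free. Each edge has a single view of depth $-1$, and this view is $(-1)$-low because each vertex has an extension in which it is absent. The empty set is always safe. So the family of the root contains the depth-$0$ position of every vertex. The certificate thus labels the edges in such a way that every symmetric vertex is one of the at most $Q|E|$ exceptions.
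\end{proof}

\subsection{The hard instances}

It remains to find a support that has no labeling as in Lemma~\ref{lem:root}.

\begin{lemma}\label{lem:support}
For every integer $Q\ge2$ there is a support with $|V|\le(64k^3Q^{k+1})^{2T+2}$ in which every labeling $\lambda:E\to[Q]$ has more than $Q|E|$ symmetric vertices.
\end{lemma}
\begin{proof}
Let $g=2T+1$, $D=16kQ^{k+1}$, and $m=(4k^2D)^g$. Take $m$ initially empty edges in each $E_d$, and take $Dm$ vertices. For each vertex $v$ and dimension $d$, choose $e(v,d^+)$ and $e(v,d^-)$ independently and uniformly from $E_d$.

Fix a labeling. Two independent uniform edges of $E_d$ have the same label with probability at least $1/Q$. So the vertices are symmetric independently, each with probability at least $Q^{-k}$, and the expected number of symmetric vertices is at least $16kQm$. By the Chernoff bound, there are fewer than $8kQm$ with probability at most $\exp(-2kQm)$. There are $Q^{km}\le\exp(kQm)$ labelings. Hence, with probability greater than $1/2$, every labeling has at least $8kQm$ symmetric vertices.

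Next we count short cycles of the incidence graph, regarding $e(v,d^+)=e(v,d^-)$ as a cycle of length two. A cycle of length $2i$ is described by a sequence of $i$ distinct vertices, each with an entry port and a different exit port. The exit port of each vertex must lead to the same edge as the entry port of the next. These $i$ events are independent, and each has probability at most $1/m$. So the expected number of cycles of length at most $2g$ is at most
\[
\sum_{i=1}^g(4k^2Dm)^i\,m^{-i}\le2m .
\]
By Markov's inequality, there are at most $4m$ of them with probability at least $1/2$.

Fix an outcome with both properties, and delete one vertex from each short cycle. What remains is a support in which every labeling has at least $8kQm-4m>kQm=Q|E|$ symmetric vertices. It has at most $Dm\le(4k^2D)^{g+1}$ vertices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Apply Lemma~\ref{lem:support} with the integer $Q$ of Lemma~\ref{lem:root}. By the latter lemma, the resulting support has no local rule. Since $k,T\le Q$, we have $\log^*|V|\le\log^* Q+O(1)$.
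\end{proof}

We are ready to prove the lower bound, whose statement we recall.

\lowerthm*

\begin{proof}
Let $k=\lfloor\Delta/2\rfloor$ and $w=\bigl\lfloor\min\{k/2,\sqrt{(\log^* n)/6}\}\bigr\rfloor$. If $c$ is large enough, then $2\le w\le k/2$ and the support $(V,E)$ of Proposition~\ref{prop:main} satisfies
\[
\log^* 2^{|V|}\le\tfrac12\log^* n+\log^*\Delta+O(1)<\log^* n .
\]
Hence $n>2^{|V|}$.

For $X\subseteq V$, let $H_X$ have vertex set $V$, and let its edges be the sets $e\cap X$ with $e\in E$ and $|e\cap X|\ge2$. Add a fixed disjoint hypergraph with $n-|V|$ vertices, maximum degree $\Delta$, and rank $|V|$. Then the size, maximum degree, and rank of $H_X$ do not depend on $X$. Fix the identifiers once for all $X$.

Suppose that an algorithm solves MIS in at most $T-2$ rounds. It fails on each $H_X$ with probability at most $1/n<2^{-|V|}$. By a union bound, we can fix its random bits so that it succeeds on every $H_X$. The decision of a vertex $v\in V$ then depends only on $v$ and $X\cap N_{T-1}(v)$.

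Let $v\in X$ output $\join$ if it is in the computed MIS. Otherwise, maximality gives a port $p$ such that all other vertices of $e(v,p)\cap X$ are in the MIS, and $v$ outputs the first such port. This output depends only on $v$ and $X\cap N_T(v)$. Condition (C1) holds by independence, and (C2) holds by construction. We have obtained a local rule, contrary to Proposition~\ref{prop:main}.

So every algorithm needs at least $T-1=\lfloor kw/6\rfloor-1$ rounds, which is $\Omega(\Delta\min\{\Delta,\sqrt{\log^* n}\})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Suppose that an algorithm takes at most $f(\Delta)+C\log^* n$ rounds. We may assume that $C\ge1$, and that $a\le1$ in Theorem~\ref{thm:lower}. For sufficiently large $\Delta$, choose $n$ with $\log^* n=\lceil(a\Delta/(4C))^2\rceil$. Theorem~\ref{thm:lower} applies and gives a lower bound of $a^2\Delta^2/(4C)$ rounds, while $C\log^* n\le a^2\Delta^2/(8C)$. Therefore $f(\Delta)\ge a^2\Delta^2/(8C)$.
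\end{proof}

\begin{remark}
The proof uses hypergraphs whose rank is a tower of exponentials of height $\Theta(w^2)$. It settles the complexity of the form $f(\Delta)+O(\log^* n)$ when the rank is unrestricted, which is the setting of the question in~\cite{BBKO23}. It does not determine the best $f$ under a promise such as $r\le\Delta^{O(1)}$.
\end{remark}

\end{document}
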